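\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HL}{\dot{H}^1\times L^2}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the asymptotic decomposition]{A short proof of the asymptotic decomposition for semilinear wave and equivariant wave map equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Jia and Kenig proved soliton resolution along a sequence of times for the radial energy critical wave equation in six dimensions, for equivariant wave maps, and for the radial four dimensional Yang Mills equation. We give a short and elementary proof of their theorems, in which the three equations are treated together, as are blow up and global existence. A linear Volterra inequality shows that the solution has the same limit along every ray. This yields both the radiation and the absence of self similar energy. A nonlocal multiplier then shows that suitable time slices form a Palais--Smale sequence for the static equation, which is an ordinary differential equation. No profile decomposition, channel of energy or maximal function argument is needed, and the only result about the nonlinear equations that we quote is the local Cauchy theory.\\

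\section{Introduction}

The radial focusing energy critical wave equation, the equivariant wave map equation in two space dimensions and the radial Yang Mills equation in four space dimensions all have nontrivial steady states of finite energy, called {\it solitons}. Their energy does not change under rescaling, and a solution can become singular by concentrating one of them \cite{KST,RR}. {\it Soliton resolution} is the statement that a solution which stays bounded in the energy space splits asymptotically into solitons at separated scales, a radiation term, and an error that is small in energy.\\

For the radial wave equation in three dimensions this was proved by Duyckaerts, Kenig and Merle, first along a sequence of times \cite{DKMseq} and then for all times \cite{DKM}. Sequential versions followed in dimension four \cite{CKLS} and for corotational wave maps \cite{Cote}. These proofs depend on outer energy inequalities, which fail in the required form in dimension six, for $2$-equivariant wave maps and for Yang Mills fields. Jia and Kenig \cite{JK} settled the sequential problem in those cases by means of a second virial identity. The resolution is now known for all times, for the radial wave equation \cite{CDKM,JLwave} and for equivariant wave maps into the sphere \cite{JLmap}. The proofs of Jendrej and Lawrie \cite{JLwave,JLmap} start from the sequential theorem, which they obtain by localizing the scheme of \cite{JK}. For the sequential theorem without symmetry, in dimensions three to five, see \cite{DJKM}.\\

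The scheme of \cite{JK} has the following steps. The radiation is extracted with the help of the scattering theory. Energy is excluded from the self similar region by the flux argument of \cite{CTZ,STZ92}; for the focusing equation the flux has no sign, and an induction on the aperture of the cone is needed. Two virial identities give two vanishing time averages, and a lemma of maximal function type selects times that are good for both of them at every scale. A profile decomposition \cite{BG,Cote} is performed at these times, and the profiles are identified as solitons through their time evolution, as in \cite{Struwe03}. Finally the second virial functional is expanded around the sum of solitons to show that the error vanishes in energy. We replace this scheme by two observations.\\

The first concerns the region away from the origin. Each of the equations can be written as a one dimensional wave equation $w_{tt}-w_{rr}=h$ with $|h|\le C|w|/r^2$ and $|w|\le C\sqrt r$. Place the origin of time at the blow up time, if there is one. Integrating along characteristics, always in the direction in which the slope $t/r$ decreases, we find that the quantity
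\[
\mu(c)=\limsup\, r^{-1/2}|w(cr,r)|,
\]
where $r\to0$ in the blow up case and $r\to\infty$ in the global case, satisfies
\begin{equation}\label{eq:volterra}
\mu(c)\le C\sqrt{1+c}\int_0^c\frac{\mu(c')}{\sqrt{|1-c'|}}\,dc'.
\end{equation}
Hence $\mu\equiv0$. The existence of the radiation and the absence of self similar energy then follow by dominated convergence. Neither smallness nor the sign of the nonlinearity plays a role.\\

The second observation is that the averaged kinetic energy controls the averaged {\it defect in the static equation}. For $u_{tt}=\Delta u+|u|u$ in $\R^6$, put $z=(-\Delta)^{-1}(\Delta u+|u|u)$. Formally,
\begin{equation}\label{eq:formal}
\frac{d}{dt}\langle u_t,z\rangle=\big\|\Delta u+|u|u\big\|_{\dot H^{-1}}^2-\|u_t\|_{L^2}^2+2\big\langle u_t,(-\Delta)^{-1}(|u|u_t)\big\rangle,
\end{equation}
and the last two terms are $O(\|u_t\|_{L^2}^2)$. Lemma \ref{lm:multiplier} is a rigorous form of this computation. Together with the usual virial identity, it shows that a single nonnegative quantity, the kinetic energy plus the squared defect, has small time average near the origin. At times where this quantity is small the problem is purely elliptic, and the error in the decomposition is automatically small in energy.\\

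Several ingredients are borrowed. The passage from the semilinear equation to an equation of wave map type is from \cite{CKLS,JK}, and the convention that unifies the two time regimes is from \cite{JLmap}. Gronwall arguments along characteristics, applied to energy densities, go back to \cite{CTZ,STZ92}. Radiation fields of radial solutions are constructed by characteristics in \cite{Shen,MSZ}. The pairing on the left of (\ref{eq:formal}) is the correction term in the Lyapunov functional of Haraux and Jendoubi for damped wave equations \cite{HJ,HJbook}; here the virial identity takes the place of the damping. Our elliptic lemma is a one dimensional analogue of Struwe's global compactness theorem \cite{Struwe84}. To our knowledge, (\ref{eq:volterra}) and the use of (\ref{eq:formal}) in this problem are new.\\

We now state the two theorems of \cite{JK}. The first is about the equation
\begin{equation}\label{eq:NLW}
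\partial_{tt}u-\Delta u=|u|u,\qquad x\in\R^6,
\end{equation}
whose ground state is $W(x)=(\frac1{24}+|x|^2)^{-2}$. We write $\vec u=(u,\partial_tu)$, we denote by $[0,T_+)$ the maximal interval of existence, and $a_n\ll b_n$ means $a_n/b_n\to0$.

\begin{theorem}\label{th:wave}
Let $u$ be a radial solution of (\ref{eq:NLW}) with $\sup_{0\le t<T_+}\|\vec u(t)\|_{\HL}<\infty$. There are times $t_n\uparrow T_+$, an integer $J\ge0$, signs $\iota_j\in\{\pm1\}$ and scales $0<\lambda_{1n}\ll\dots\ll\lambda_{Jn}$ such that
\[
\vec u(t_n)=\vec v_n+\sum_{j=1}^J\iota_j\Big(\frac1{\lambda_{jn}^{2}}W\Big(\frac{x}{\lambda_{jn}}\Big),0\Big)+o_{\HL}(1),
\]
where $\vec v_n$ is as follows.
\begin{enumerate}
\item (Global case) If $T_+=\infty$, then $\vec v_n=\vec u^L(t_n)$ for a radial finite energy solution $u^L$ of the free wave equation, and $\lambda_{Jn}\ll t_n$.
\item (Blow up case) If $T_+<\infty$, then $\vec v_n=\vec v\in\HL$ does not depend on $n$. Moreover $J\ge1$ and $\lambda_{Jn}\ll T_+-t_n$.
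\end{enumerate}
\end{theorem}

The second theorem is about the equation
\begin{equation}\label{eq:WM}
\partial_{tt}\psi-\partial_{rr}\psi-\frac{\partial_r\psi}{r}+\frac{f(\psi)}{r^2}=0,\qquad \psi=\psi(t,r),\quad r>0,
\end{equation}
with $f=gg'$. The assumptions of \cite{JK} are:
\begin{itemize}
\item[(A1)] $\big|\int_0^x|g(y)|\,dy\big|\to\infty$ as $|x|\to\infty$;
\item[(A2)] $g\in C^3$, and $\V=g^{-1}(0)$ is discrete and has at least two points;
\item[(A3)] for $l\in\V$ we have $|g'(l)|\in\{1,2\}$, and $g''(l)=0$ if $|g'(l)|=1$.
\end{itemize}
The choice $g=k\sin$ gives $k$-equivariant wave maps into the sphere, and $g(y)=1-y^2$ gives the Yang Mills equation. For a pair $\vec\phi=(\phi_0,\phi_1)$ set
\begin{align*}
\E(\vec\phi)&=\int_0^\infty\Big(\phi_1^2+(\partial_r\phi_0)^2+\frac{g^2(\phi_0)}{r^2}\Big)\,rdr,\\
\|\vec\phi\|^2_{H\times L^2(r_1,r_2)}&=\int_{r_1}^{r_2}\Big(\phi_1^2+(\partial_r\phi_0)^2+\frac{\phi_0^2}{r^2}\Big)\,rdr.
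\end{align*}
The interval is omitted when it is $(0,\infty)$. A {\it harmonic map} is a steady state of (\ref{eq:WM}) of finite energy. The linearization of (\ref{eq:WM}) at $\ell\in\V$ is
\begin{equation}\label{eq:LW}
\partial_{tt}\phi-\partial_{rr}\phi-\frac{\partial_r\phi}{r}+\frac{k^2}{r^2}\phi=0,\qquad k=\sqrt{f'(\ell)}.
\end{equation}

\begin{theorem}\label{th:map}
Assume (A1)--(A3), and let $\psi$ be the solution of (\ref{eq:WM}) with finite energy data $(\psi_0,\psi_1)$. There are $\ell\in\V$, times $t_n\uparrow T_+$, an integer $J\ge0$, scales $0<r_{Jn}\ll\dots\ll r_{1n}$ and nonconstant harmonic maps $Q_1,\dots,Q_J$ with
\[
Q_1(\infty)=\ell,\qquad Q_{j+1}(\infty)=Q_j(0)\quad(1\le j<J),\qquad Q_J(0)=\psi_0(0),
\]
such that
\[
\vec\psi(t_n)=\vec\phi_n+\sum_{j=1}^J\big(Q_j(\cdot/r_{jn})-Q_j(\infty),0\big)+o_{H\times L^2}(1),
\]
where $\ell$ and $\vec\phi_n$ are as follows.
\begin{enumerate}
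\item (Global case) If $T_+=\infty$, then $\ell=\psi_0(\infty)$ and $\vec\phi_n=(\ell,0)+\vec\phi_L(t_n)$ for a finite energy solution $\phi_L$ of (\ref{eq:LW}). Moreover $r_{1n}\ll t_n$.
\item (Blow up case) If $T_+<\infty$, then $\psi(t,T_+-t)\to\ell$ as $t\to T_+$, and $\vec\phi_n=(\phi_0,\phi_1)$ is a fixed pair of finite energy with $\phi_0(0)=\ell$. Moreover $J\ge1$ and $r_{1n}\ll T_+-t_n$.
\end{enumerate}
\end{theorem}

\smallskip
\noindent
{\it Remark.} Both theorems are deduced from Theorem \ref{th:general}, which holds for weak solutions and for a class of $C^1$ nonlinearities. That class contains the radial energy critical wave equation in every dimension $d\ge3$, and (\ref{eq:WM}) with (A3) replaced by $g'\ne0$ on $\V$. In particular it contains all equivariance classes. Assumption (A3) enters only through the Cauchy theory, which provides the solution and shows that $J\ge1$ at a blow up.

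\bigskip

Section 2 treats the region where $r$ is at least comparable to the time scale. Section 3 treats the region near the origin and completes the proofs. The elliptic lemma used there is proved in Section 4. The Appendix records what we use from the Cauchy theory and constructs linear waves with a given radiation field.

\section{Asymptotics in the self similar and exterior regions}

We first put the equations in a common form. We then study the solution along characteristics, and obtain the radiation in the blow up case and in the global case.

\subsection{A common setting}\label{sec:setting}

In Sections 2--4, unless stated otherwise, we only assume the following about (\ref{eq:WM}). The function $f=F'$ is $C^1$, and $\V\subset\R$ is a nonempty set, with finitely many points in each bounded interval, such that
\begin{equation}\label{eq:vacua}
F(l)=f(l)=0,\qquad f'(l)>0\qquad\text{for all }l\in\V.
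\end{equation}
The functions $F$ and $f$ may have other zeros, and $F$ may change sign. Put $d(y)={\rm dist}(y,\V)$. On bounded sets $|f|\le Cd$ and $|F|\le Cd^2$. We say that $(\phi_0,\phi_1)$ has {\it size at most $M$} if
\begin{equation}\label{eq:size}
\sup|\phi_0|\le M,\qquad\int_0^\infty\Big(\phi_1^2+(\partial_r\phi_0)^2+\frac{d(\phi_0)^2}{r^2}\Big)\,rdr\le M^2,
\end{equation}
and that it has finite energy if this holds for some $M$. The same words are applied to $\phi_0$ alone, with $\phi_1=0$.

In the variable $s=\log r$ the space $H$ is $H^1(\R)$. Thus (\ref{eq:size}) gives $d(\phi_0)\in H^1(\R)$. It follows that $\phi_0$ has limits $\phi_0(0),\phi_0(\infty)\in\V$, and that $\phi_0-\phi_0(0)\in H(0,1)$ and $\phi_0-\phi_0(\infty)\in H(1,\infty)$.

A {\it bounded solution} on a time interval $I$ is a distributional solution of (\ref{eq:WM}) in $r>0$ such that $\vec\psi$ is continuous from $I$ to $(H^1_{\rm loc}\times L^2_{\rm loc})(0,\infty)$ and $\vec\psi(t)$ has size at most $M$ for all $t\in I$. Such a $\psi$ is continuous in $(t,r)$. Constants $C$ depend only on $M$, $F$ and $\V$. We consider two cases:
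\[
\begin{array}{llll}
\text{global case:}&I=[0,\infty),&T=\infty,&T_*=\infty;\\
\text{blow up case:}&I=(0,T],&T<\infty,&T_*=0.
\end{array}
\]
In both we study the limit $t\to T_*$. A solution on $[0,T_+)$ with $T_+<\infty$ is brought to the second form by $t\mapsto T_+-t$. The goal of this section is the following theorem.

\begin{theorem}\label{th:radiation}
Let $\psi$ be a bounded solution on $I$. In the blow up case it extends to a bounded solution on $[0,T]$. In both cases put $\ell=\lim_{r\to T_*}\psi(0,r)$. Then for every $\lambda>0$,
\begin{equation}\label{eq:radiation}
\lim_{t\to T_*}\Big(\|\vec\psi(t)-\vec\psi^*(t)\|_{H\times L^2(\lambda t,\infty)}+\|\vec\psi^*(t)-(\ell,0)\|_{H\times L^2(0,t/2)}\Big)=0.
\end{equation}
Here $\vec\psi^*(t)=\vec\psi(0)$ in the blow up case. In the global case $\vec\psi^*(t)=(\ell,0)+\vec\phi_L(t)$, for a finite energy solution $\phi_L$ of (\ref{eq:LW}) that does not depend on $\lambda$.
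\end{theorem}

\subsection{Integration along characteristics}

For a function $\phi(t,r)$ write $\phi^\pm=\sqrt r\,(\phi_t\pm\phi_r)$, so that
\[
\|\vec\phi(t)\|^2_{H\times L^2(r_1,r_2)}=\int_{r_1}^{r_2}\Big(\frac{|\phi^+|^2+|\phi^-|^2}{2}+\frac{\phi^2}{r}\Big)\,dr.
\]
In this section $L^2(r_1,r_2)$ refers to the measure $dr$. We begin far outside the light cone.

\begin{lemma}\label{lm:far}
In the blow up case $\psi$ extends to a bounded solution on $[0,T]$. In both cases, for $\Lambda\ge2$,
\[
\limsup_{t\to T_*}\|\vec\psi(t)-\vec\psi(0)\|_{H\times L^2(\Lambda t,\infty)}\le C/\Lambda.
\]
\end{lemma}

\begin{proof}
Equation (\ref{eq:WM}) gives
\[
(\partial_t\mp\partial_r)\psi^\pm=\mp\frac{\psi^\mp}{2r}-\frac{f(\psi)}{r^{3/2}}.
\]
By (\ref{eq:size}), both the right hand side and $r^{-1/2}\psi_t$ have norm at most $C/R$ in $L^2(R/2,\infty)$. By Minkowski's inequality, for $t'\le t$ in $I$ and $R\ge2t$,
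\begin{equation}\label{eq:far}
\big\|\psi^\pm(t)-\psi^\pm(t',\cdot\pm(t-t'))\big\|_{L^2(R,\infty)}+\Big\|\frac{\psi(t)-\psi(t')}{\sqrt r}\Big\|_{L^2(R,\infty)}\le\frac{Ct}{R}.
\end{equation}
In the blow up case this shows that $\psi^\pm(t,\cdot\mp t)$ and $\psi(t)$ are Cauchy in $L^2_{\rm loc}(0,\infty)$ as $t\to0$. Translations are continuous in $L^2$, so $\vec\psi(t)$ has a limit $\vec\psi(0)$ in $H^1_{\rm loc}\times L^2_{\rm loc}$. By Fatou's lemma the limit has size at most $M$, and (\ref{eq:far}) holds with $t'=0$.

In both cases we now take $t'=0$ and $R=\Lambda t$ in (\ref{eq:far}). It remains to note that $\|\psi^\pm(0,\cdot\pm t)-\psi^\pm(0)\|_{L^2(\Lambda t,\infty)}\to0$. For $T_*=0$ this is again the continuity of translations. For $T_*=\infty$ both terms are tails of an $L^2$ function.
\end{proof}

With $\ell$ as in Theorem \ref{th:radiation}, set
\[
a=\psi-\ell,\qquad w=\sqrt r\,a,\qquad w_\pm=w_t\pm w_r=\psi^\pm\pm\frac{a}{2\sqrt r}.
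\]
Since $\psi$ is bounded and $f(\ell)=0$,
\begin{equation}\label{eq:h}
(\partial_t\mp\partial_r)w_\pm=h:=\frac{a/4-f(\psi)}{r^{3/2}},\qquad|h|\le\frac{C|a|}{r^{3/2}}\le\frac{C}{r^{3/2}}.
\end{equation}
In the blow up case we set $a=h=0$ for $t>T$. Integrating (\ref{eq:h}), we get for each $t\in I$ and almost every $r$
\begin{align}
w_+(t,r)&=w_+(0,r+t)+\int_0^th(t-\sigma,r+\sigma)\,d\sigma,\label{eq:in}\\
w_-(t,r)&=w_-(0,r-t)+\int_0^th(t-\sigma,r-\sigma)\,d\sigma\qquad\text{if }r>t,\label{eq:back}\\
w_-(t,r)&=G(t-r)-\int_0^{\infty}h(t+\sigma,r+\sigma)\,d\sigma.\label{eq:forward}
\end{align}
The last formula defines $G$ on $(-\infty,T)$. Indeed, the integral converges by (\ref{eq:h}), and its sum with $w_-$ is annihilated by $\partial_t+\partial_r$ in $0<t<T$. By (\ref{eq:h}) and (\ref{eq:forward}),
\[
|G(\eta)-\psi^-(t,t-\eta)|\le C(t-\eta)^{-1/2}\qquad\text{for almost every }\eta<t.
\]
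In the blow up case take $t=T$. In the global case let $t\to\infty$, which gives $\|G\|_{L^2(-A,A)}\le\sqrt2M$ for every $A$. In both cases
\begin{equation}\label{eq:GL2}
G\in L^2(-T/2,T/2).
\end{equation}

The next lemma is the main point of this section.

\begin{lemma}\label{lm:rays}
For every $c\ge0$ we have $\psi(cr,r)\to\ell$ as $r\to T_*$.
\end{lemma}

\begin{proof}
Let $\xi=t+r<T/2$. Along the incoming characteristic through $(t,r)$,
\[
w(t,r)=w(0,\xi)+\int_0^tw_-(\tau,\xi-\tau)\,d\tau.
\]
We express the integrand by (\ref{eq:back}) if $2\tau<\xi$, and by (\ref{eq:forward}) if $2\tau>\xi$. In either case $h$ is integrated over a part of the line $t'-r'=2\tau-\xi$ on which $t'/r'\le\tau/(\xi-\tau)\le t/r$. These parts are disjoint for different $\tau$, and they lie in
\[
\Omega(t,r)=\big\{(t',r'):\ r'>0,\ \ 0\le t'/r'\le t/r,\ \ |t'-r'|\le t+r\big\}.
\]
Since $dt'dr'=2\,d\sigma d\tau$, we obtain
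\begin{equation}\label{eq:representation}
|w(t,r)|\le\omega(\xi)+C\iint_{\Omega(t,r)}\frac{|a(t',r')|}{(r')^{3/2}}\,dt'dr',
\end{equation}
where
\[
\omega(\xi)=|w(0,\xi)|+\int_0^\xi\big(|w_-(0,x)|+|G(x)|\big)\,dx.
\]
This holds at first almost everywhere, and then everywhere because both sides are continuous.

We have $\omega(\xi)=o(\sqrt\xi)$ as $\xi\to T_*$. For the terms $w(0,\xi)$ and $a(0,x)/(2\sqrt x)$, this holds because $a(0,\cdot)$ is bounded and tends to $0$ at $T_*$. The remaining terms $\psi^-(0,\cdot)$ and $G$ belong to $L^2(0,T/2)$. Any function $Y$ in this space satisfies $\int_0^\xi|Y|=o(\sqrt\xi)$ by the Cauchy--Schwarz inequality, which for $T_*=\infty$ is applied on $(A,\xi)$ with $A$ large.

Now take $t=cr$ in (\ref{eq:representation}), substitute $(t',r')=(c'rx,rx)$, and divide by $\sqrt r$. As $r\to T_*$,
\[
|a(cr,r)|\le o(1)+C\int_0^c\int_0^{\frac{1+c}{|1-c'|}}|a(c'rx,rx)|\,\frac{dx}{\sqrt x}\,dc'.
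\]
The function $a$ is bounded, and $x^{-1/2}$ is integrable over the domain of integration. By Fatou's lemma the bounded Borel function $\mu(c)=\limsup_{r\to T_*}|a(cr,r)|$ therefore satisfies (\ref{eq:volterra}). The kernel $|1-c'|^{-1/2}$ is locally integrable, so Gronwall's inequality gives $\mu\equiv0$.
\end{proof}

To pass from pointwise convergence to convergence in energy, define
\[
\D_G[\phi](t,r)=|\phi^+(t,r)|^2+|\phi^-(t,r)-G(t-r)|^2+\frac{\phi(t,r)^2}{r}.
\]

\begin{lemma}\label{lm:annulus}
For $0<\lambda<\Lambda$ we have $\int_{\lambda t}^{\Lambda t}\D_G[a](t,r)\,dr\to0$ as $t\to T_*$.
\end{lemma}

\begin{proof}
Put $r=xt$ with $\lambda\le x\le\Lambda$. By (\ref{eq:h}), (\ref{eq:in}) and (\ref{eq:forward}),
\begin{multline*}
\big(t\,\D_G[a](t,xt)\big)^{1/2}\le\sqrt t\,\big|w_+(0,(1+x)t)\big|+\frac{2|a(t,xt)|}{\sqrt x}\\
+C\int_{-1}^\infty\frac{\big|a\big((1+\sigma)t,(x+|\sigma|)t\big)\big|}{(x+|\sigma|)^{3/2}}\,d\sigma.
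\end{multline*}
We must show that the right hand side tends to $0$ in $L^2((\lambda,\Lambda),dx)$. The first term does so because $w_+(0,\cdot)$ is square integrable near $T_*$. The other two do so by Lemma \ref{lm:rays} and dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{th:radiation}}

Fix $\lambda>0$ and $\Lambda>\max(2,\lambda)$.

\smallskip
\noindent
{\it Blow up case.} As $t\to0$ we have $\|\vec\psi(0)-(\ell,0)\|_{H\times L^2(0,\Lambda t)}\to0$, which takes care of the second term in (\ref{eq:radiation}). Also $\int_{\lambda t}^{\Lambda t}G(t-r)^2dr\to0$ by (\ref{eq:GL2}). Hence $\|\vec\psi(t)-\vec\psi(0)\|_{H\times L^2(\lambda t,\Lambda t)}\to0$ by Lemma \ref{lm:annulus}. We add the estimate of Lemma \ref{lm:far} and let $\Lambda\to\infty$.

\smallskip
\noindent
{\it Global case.} Now $G\in L^2(\R)$. By Lemma \ref{lm:linear} there is a finite energy solution $\phi_L$ of (\ref{eq:LW}) with $\int_0^\infty\D_G[\phi_L](t,r)\,dr\to0$. The integral of $G(t-r)^2$ over $r\notin(t/2,2t)$ tends to $0$, so the $H\times L^2$ norm of $\vec\phi_L(t)$ on this set tends to $0$. This again takes care of the second term in (\ref{eq:radiation}). On $(\lambda t,\Lambda t)$ the norm of $\vec a(t)-\vec\phi_L(t)$ tends to $0$ by Lemma \ref{lm:annulus}. On $(\Lambda t,\infty)$ its upper limit is at most $C/\Lambda$, by Lemma \ref{lm:far} and because $\|\vec a(0)\|_{H\times L^2(\Lambda t,\infty)}\to0$. Let $\Lambda\to\infty$. \qed

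\section{Asymptotics near the origin and proof of the main theorems}

\subsection{Two multipliers}

We now use the variable $s=\log r$, and $L^2$, $H^1$, $H^{-1}$ denote the usual spaces on $\R$. The integral in (\ref{eq:size}) for a pair $(U,U_t)$ becomes $\int(e^{2s}U_t^2+U_s^2+d(U)^2)\,ds$, and steady states solve $Q''=f(Q)$.

\begin{lemma}\label{lm:multiplier}
Let $\vec U\in C([t_1,t_2],H^1_{\rm loc}\times L^2_{\rm loc})$ have size at most $M$ at each time. Suppose that $U$ is constant in the region $e^s\ge\rho$, and that
\begin{equation}\label{eq:forced}
e^{2s}U_{tt}=U_{ss}-f(U)+N,\qquad N\in L^\infty_tL^2_s.
\end{equation}
Then
\begin{equation}\label{eq:multiplier}
\int_{t_1}^{t_2}\Big(\|e^sU_t\|_{L^2}^2+\|U_{ss}-f(U)\|^2_{H^{-1}}\Big)dt\le C\Big(\rho+\int_{t_1}^{t_2}\|N\|_{L^2}\,dt\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $p=e^sU_t$, and let $B$ be the expression in parentheses on the right of (\ref{eq:multiplier}). Since $U_t=0$ for $e^s\ge\rho$, we have $\|e^{2s}U_t\|_{L^2}\le M\rho$. Let $\theta\in C_c^\infty(t_1,t_2)$ satisfy $0\le\theta\le1$ and $\int|\theta'|\le2$.

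\smallskip
\noindent
{\it Step 1. The multiplier $U_s$.} This gives the usual virial identity
\begin{equation}\label{eq:virial}
\partial_t\big(e^{2s}U_tU_s\big)-\partial_s\Big(\frac{p^2+U_s^2}{2}-F(U)\Big)+p^2=NU_s.
\end{equation}
It holds in the sense of distributions. Indeed, in the variables $(t,r)$ with $r>0$ we have $U\in H^1_{\rm loc}$ and $U_{tt}-U_{rr}\in L^2_{\rm loc}$, so the underlying formula
\[
U_r(U_{tt}-U_{rr})=\partial_t(U_tU_r)-\tfrac12\partial_r(U_t^2+U_r^2)
\]
follows by mollification. Test (\ref{eq:virial}) with $\theta(t)\zeta(s/R)$, where $\zeta\in C_c^\infty(\R)$ equals $1$ near $0$. The function under $\partial_s$ is integrable, so its contribution disappears as $R\to\infty$. Thus
\[
\int\theta\|p\|_{L^2}^2\,dt=\iint\big(\theta'e^{2s}U_t+\theta N\big)U_s\,dsdt\le CB.
\]
Letting $\theta\uparrow1$ gives $\int_{t_1}^{t_2}\|p\|_{L^2}^2\,dt\le CB$.

\smallskip
\noindent
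{\it Step 2. The multiplier $z=(4-\partial_s^2)^{-1}(U_{ss}-f(U))$.} We have $\|z\|_{H^1}\le C$ and
\begin{equation}\label{eq:positive}
\langle U_{ss}-f(U),z\rangle=\|z_s\|_{L^2}^2+4\|z\|_{L^2}^2\ge\tfrac14\|U_{ss}-f(U)\|_{H^{-1}}^2.
\end{equation}
The operator $(4-\partial_s^2)^{-1}$ is convolution with $K(s)=\frac14e^{-2|s|}$, and $K*U_{ss}=4K*U-U$. Hence
\[
z=-U+K*\big(4U-f(U)\big),\qquad z_t=-U_t+K*\big((4-f'(U))U_t\big).
\]
The constant $4$ was chosen so that $e^sK(s)\le e^{-|s|}$. This gives $|e^sz_t|\le|p|+Ce^{-|\cdot|}*|p|$, a bound which also justifies the formula for $z_t$ by Fubini's theorem. By Young's inequality,
\begin{equation}\label{eq:zt}
\|e^sz_t\|_{L^2}\le C\|p\|_{L^2}.
\end{equation}
Since $z$, $z_s$ and $e^sz_t$ belong to $L^\infty_tL^2_s$, truncation in $s$ and mollification allow us to test (\ref{eq:forced}) with $\theta z$. Using (\ref{eq:zt}) and Step 1, we find
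\begin{align*}
\int\theta\,\langle U_{ss}-f(U),z\rangle\,dt&=-\iint\big(\theta'e^{2s}U_t+\theta N\big)z\,dsdt-\iint\theta\,p\,e^sz_t\,dsdt\\
&\le CB+C\int_{t_1}^{t_2}\|p\|_{L^2}^2\,dt\le CB.
\end{align*}
We conclude by (\ref{eq:positive}), letting $\theta\uparrow1$.
\end{proof}

Functions with a small defect are described by the following lemma, whose proof is given in Section \ref{sec:ode}.

\begin{lemma}\label{lm:ode}
Let $U_n:\R\to\R$ satisfy
\[
|U_n|\le M,\qquad\int\big((U_n')^2+d(U_n)^2\big)\,ds\le M^2,\qquad\|U_n''-f(U_n)\|_{H^{-1}}\to0.
\]
After passing to a subsequence, there are an integer $J\ge0$ and
\begin{itemize}
\item points $l_0,\dots,l_J\in\V$ with $l_0=U_n(+\infty)$ and $l_J=U_n(-\infty)$;
\item nonconstant finite energy solutions $Q_1,\dots,Q_J$ of $Q''=f(Q)$, with $Q_j(+\infty)=l_{j-1}$ and $Q_j(-\infty)=l_j$;
\item centers $s_{1n},\dots,s_{Jn}$ with $U_n(s_{jn})\notin\V$ and $s_{jn}-s_{j+1,n}\to+\infty$,
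\end{itemize}
such that
\[
\Big\|U_n-l_0-\sum_{j=1}^J\big(Q_j(\cdot-s_{jn})-l_{j-1}\big)\Big\|_{H^1}\to0.
\]
\end{lemma}

\subsection{The decomposition}

In the next statement steady states are again functions of $r$.

\begin{theorem}\label{th:general}
Assume (\ref{eq:vacua}). Let $\psi$ be a bounded solution on $I$, let $\ell$ and $\vec\psi^*$ be as in Theorem \ref{th:radiation}, and let $T_n\to T_*$ in $I$. After passing to a subsequence, there are times $t_n\in[T_n,2T_n]$, an integer $J\ge0$, scales $0<r_{Jn}\ll\dots\ll r_{1n}\ll t_n$ and nonconstant finite energy steady states $Q_j$ such that
\begin{equation}\label{eq:decomposition}
\vec\psi(t_n)=\vec\psi^*(t_n)+\sum_{j=1}^J\big(Q_j(\cdot/r_{jn})-Q_j(\infty),0\big)+o_{H\times L^2}(1).
\end{equation}
Moreover $Q_j(\infty)=l_{j-1}$ and $Q_j(0)=l_j$, for points $l_j\in\V$ with $l_0=\ell$ and $l_J=\psi(t_n,0)$.
\end{theorem}

\begin{proof}
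Since $\lambda$ is arbitrary in (\ref{eq:radiation}), a diagonal argument gives radii $\rho_n\ll T_n$ and numbers $\epsilon_n\to0$ such that, for all $t\in[T_n,2T_n]$,
\begin{equation}\label{eq:eps}
\|\vec\psi(t)-\vec\psi^*(t)\|_{H\times L^2(\rho_n,\infty)}+\|\vec\psi^*(t)-(\ell,0)\|_{H\times L^2(0,2\rho_n)}\le\epsilon_n.
\end{equation}
In particular $\|\vec\psi(t)-(\ell,0)\|_{H\times L^2(\rho_n,2\rho_n)}\le\epsilon_n$.

Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_n=\chi(r/\rho_n)$, whose derivatives in $s$ are bounded uniformly in $n$, and
\[
U_n=\ell+\chi_n(\psi-\ell),\qquad t\in[T_n,2T_n].
\]
The pairs $\vec U_n(t)$ have uniformly bounded size. By (\ref{eq:eps}),
\begin{equation}\label{eq:split}
\vec\psi-\vec\psi^*-\big(\vec U_n-(\ell,0)\big)=(1-\chi_n)(\vec\psi-\vec\psi^*)-\chi_n\big(\vec\psi^*-(\ell,0)\big)
\end{equation}
is $O(\epsilon_n)$ in $H\times L^2$. The function $U_n$ solves (\ref{eq:forced}) with
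\[
N_n=f(U_n)-\chi_nf(\psi)-2\,\partial_s\chi_n\,\partial_s\psi-(\psi-\ell)\,\partial_s^2\chi_n.
\]
This term is supported in $\rho_n\le r\le2\rho_n$, where it is bounded by $C(|\psi-\ell|+|\partial_s\psi|)$. Hence $\|N_n(t)\|_{L^2}\le C\epsilon_n$. By Lemma \ref{lm:multiplier} there is $t_n\in[T_n,2T_n]$ with
\[
\|e^s\partial_tU_n(t_n)\|_{L^2}^2+\|\partial_s^2U_n(t_n)-f(U_n(t_n))\|_{H^{-1}}^2\le C\Big(\frac{\rho_n}{T_n}+\epsilon_n\Big)\to0.
\]
Apply Lemma \ref{lm:ode} to $U_n(t_n)$ and put $r_{jn}=e^{s_{jn}}$. Since $U_n=\ell$ for $r\ge2\rho_n$, we have $l_0=\ell$ and $r_{jn}\le2\rho_n\ll t_n$. Since $U_n=\psi$ for $r\le\rho_n$, we have $l_J=\psi(t_n,0)$. Now (\ref{eq:decomposition}) follows from (\ref{eq:split}).
\end{proof}

\subsection{The six dimensional wave equation}

\begin{proof}[Proof of Theorem \ref{th:wave}]
By Hardy's inequality, multiplication by $r^2$ is an isomorphism from the radial subspace of $\HL(\R^6)$ onto $H\times L^2$. It turns the free wave equation into (\ref{eq:LW}) with $k=2$, and (\ref{eq:NLW}) into (\ref{eq:WM}) with
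\[
f(y)=4y-|y|y,\qquad F(y)=2y^2-\tfrac13|y|^3.
\]
Condition (\ref{eq:vacua}) holds with $\V=\{0\}$. Since $H\subset L^\infty$, the function $\psi=r^2u$ is a bounded solution. We apply Theorem \ref{th:general}, after reversing time if $T_+<\infty$, and pass to a monotone subsequence of times.

To identify the steady states, let $Q\in H^1(\R)$ be a nonzero solution of $Q''=f(Q)$. The quantity $(Q')^2-2F(Q)$ is constant and integrable, hence zero. At a maximum point $s_0$ of $|Q|$ we thus have $Q'=0$ and $|Q|=6$. By uniqueness for the ordinary differential equation, $Q=\pm6\cosh^{-2}(s-s_0)$. In the variable $r$ this is $\pm(r/\lambda)^2W(r/\lambda)$ with $\lambda=\sqrt{24}\,e^{s_0}$. We absorb these constants $\lambda$ in the scales, list the scales in increasing order, and divide (\ref{eq:decomposition}) by $r^2$. This is the required decomposition.

If $T_+<\infty$ and $J=0$, then $\vec u(t_n)$ converges in $\HL$, which contradicts Lemma \ref{lm:cauchy}.
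\end{proof}

\smallskip
\noindent
{\it Remark.} In dimension $d\ge3$ the substitution $\psi=r^ku$, $k=\frac{d-2}2$, leads to $f(y)=k^2y-|y|^{2/k}y$. This function also satisfies (\ref{eq:vacua}) with $\V=\{0\}$.

\subsection{Equivariant wave maps and the Yang Mills equation}

\begin{proof}[Proof of Theorem \ref{th:map}]
Condition (\ref{eq:vacua}) holds with $F=g^2/2$, because $f'(l)=g'(l)^2$ on $\V$. The energy and the values $\psi(t,0)$, $\psi(t,\infty)$ are conserved. Therefore
\[
\Big|\int_{\psi_0(\infty)}^{\psi(t,r)}|g(y)|\,dy\Big|\le\int_0^\infty|g(\psi)\,\partial_r\psi|\,dr\le\tfrac12\E(\psi_0,\psi_1),
\]
and $\psi$ is bounded by (A1). The zeros of $g$ are simple, so $|g|$ is comparable to $d$ on bounded sets. Thus $\psi$ is a bounded solution, and any pair satisfying (\ref{eq:size}) has $\E<\infty$.

We apply Theorem \ref{th:general}, after reversing time if $T_+<\infty$, and pass to a monotone subsequence of times. This gives the decomposition, the ordering of the scales and the end values of the $Q_j$. The description of $\vec\phi_n$, and the identities $\ell=\psi_0(\infty)$ and $\ell=\phi_0(0)$ in the respective cases, come from Theorem \ref{th:radiation}. If $T_+<\infty$, Lemma \ref{lm:rays} with $c=1$ says that $\psi(t,T_+-t)\to\ell$ in the original time variable, and Lemma \ref{lm:cauchy} excludes $J=0$.
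\end{proof}

\section{The elliptic lemma}\label{sec:ode}

In this section we prove Lemma \ref{lm:ode}. By (\ref{eq:vacua}) we can fix $\delta,\kappa\in(0,1)$ such that the intervals $[l-2\delta,l+2\delta]$, for $l\in\V$ with $|l|\le M+1$, are disjoint and $f'\ge\kappa$ on each of them.

\medskip
\noindent
{\it Step 1. The centers and the solitons.} Let $A_n=\{s:d(U_n(s))\ge\delta\}$. By the Sobolev inequality,
\[
\delta^2\le C\int_{s-1/2}^{s+1/2}\big((U_n')^2+d(U_n)^2\big)\qquad\text{for }s\in A_n.
\]
So a maximal $1$-separated subset of $A_n$ has a bounded number of points. Along a subsequence this number is constant, and each gap between consecutive points either stays bounded or tends to infinity. Keep one point from each group of points at bounded mutual distance. We obtain $J\ge0$, points $s_{1n},\dots,s_{Jn}\in A_n$ with $s_{jn}-s_{j+1,n}\to+\infty$, and $R>0$ such that
\[
A_n\subset Z_n:=\bigcup_{j=1}^J[s_{jn}-R,s_{jn}+R].
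\]
For large $n$ the complement of $Z_n$ consists of $J+1$ intervals $\Gamma_{0n},\dots,\Gamma_{Jn}$, listed from right to left. On $\Gamma_{jn}$ the continuous function $U_n$ stays within $\delta$ of a single point $l_j\in\V$, which we may take independent of $n$. In particular $U_n(+\infty)=l_0$ and $U_n(-\infty)=l_J$.

Along a further subsequence, $U_n(\cdot+s_{jn})\to Q_j$ locally uniformly and weakly in $H^1_{\rm loc}$. The limit solves $Q_j''=f(Q_j)$ and has finite energy. It is not constant, since $d(Q_j(0))\ge\delta$. Moreover
\begin{equation}\label{eq:tails}
|Q_j-l_{j-1}|\le\delta\ \text{ on }(R,\infty),\qquad|Q_j-l_j|\le\delta\ \text{ on }(-\infty,-R).
\end{equation}
Hence $Q_j(+\infty)=l_{j-1}$ and $Q_j(-\infty)=l_j$.

\medskip
\noindent
{\it Step 2. The sum of the solitons is almost a solution.} Put
\[
Q_{jn}=Q_j(\cdot-s_{jn}),\qquad S_n=l_0+\sum_{j=1}^J(Q_{jn}-l_{j-1}).
\]
Let $I_{jn}$ be the interval of points for which $s_{jn}$ is the nearest center. Its distance to the other centers tends to infinity, so
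\begin{equation}\label{eq:cell}
S_n-Q_{jn}=\sum_{i<j}(Q_{in}-l_i)+\sum_{i>j}(Q_{in}-l_{i-1}),
\end{equation}
where each term on the right tends to $0$ in $L^2(I_{jn})$ and in $L^\infty(I_{jn})$. The function $f$ is locally Lipschitz and vanishes on $\V$. Therefore $f(S_n)-f(Q_{jn})$, and $f(Q_{in})$ for $i\ne j$, tend to $0$ in $L^2(I_{jn})$. Summing over $j$, we get
\begin{equation}\label{eq:almost}
S_n''-f(S_n)=\sum_{i=1}^Jf(Q_{in})-f(S_n)\to0\quad\text{in }L^2.
\end{equation}
If $J=0$, then $S_n=l_0$ and (\ref{eq:almost}) is trivial.

\medskip
\noindent
{\it Step 3. The remainder.} The functions $U_n$ and $S_n$ have finite energy and the same limits at $\pm\infty$, so $b_n=U_n-S_n$ belongs to $H^1$. By the hypothesis and (\ref{eq:almost}), $-b_n''+f(U_n)-f(S_n)\to0$ in $H^{-1}$. Testing with $b_n$ gives
\[
\int\Big((b_n')^2+\big(f(U_n)-f(S_n)\big)b_n\Big)ds=o(1)\|b_n\|_{H^1}.
\]
The set $Z_n$ has bounded measure, and $b_n\to0$ uniformly on it by Step 1 and (\ref{eq:cell}). On $\Gamma_{jn}$, for large $n$, both $U_n$ and $S_n$ take values in $[l_j-2\delta,l_j+2\delta]$, by (\ref{eq:tails}) and (\ref{eq:cell}). There we have $(f(U_n)-f(S_n))b_n\ge\kappa b_n^2$. Consequently
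\[
\kappa\|b_n\|_{H^1}^2\le o(1)\|b_n\|_{H^1}+o(1),
\]
and $b_n\to0$ in $H^1$. \qed

\section{Appendix: The Cauchy theory and linear waves}

\subsection{The Cauchy theory}

We use the following standard results.

For (\ref{eq:NLW}), the Strichartz estimates \cite{KT} bound the $L^2_tL^4_x$ norm of a free wave by the $\HL$ norm of its data. By the usual contraction argument there is $\delta_0>0$ such that the solution exists on $[0,\tau]$, and is unique in $C_t(\HL)\cap L^2_tL^4_x$, whenever the free evolution of the data has norm at most $\delta_0$ in $L^2([0,\tau],L^4(\R^6))$.

For (\ref{eq:WM}) under (A1)--(A3), data of finite energy have a unique maximal solution, which is continuous in the energy space, conserves $\E$ and has finite speed of propagation \cite{STZ94}. The values $\psi(t,0)$ and $\psi(t,\infty)$ do not depend on $t$ \cite[Lemma 1]{CKM}. Data sufficiently close in $H\times L^2$ to $(l,0)$, with $l\in\V$, give global solutions \cite[Theorem 2]{CKM}.

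These facts have the following well known consequence.

\begin{lemma}\label{lm:cauchy}
Let $T_+<\infty$ and $t_n\uparrow T_+$. For (\ref{eq:NLW}), the sequence $\vec u(t_n)$ does not converge in $\HL$. For (\ref{eq:WM}) under (A1)--(A3), there is no pair $\vec\phi$ of finite energy with $\|\vec\psi(t_n)-\vec\phi\|_{H\times L^2}\to0$.
\end{lemma}

\begin{proof}
We show that convergence would bound the lifespan $T_+-t_n$ from below, which is absurd. For (\ref{eq:NLW}), choose $\tau>0$ such that the free evolution of the limit has norm at most $\delta_0/2$ on $[0,\tau]$. Then $T_+-t_n\ge\tau$ for large $n$.

For (\ref{eq:WM}), choose $R$ such that $\vec\psi(t_n)-(\phi_0(0),0)$ is small in $H\times L^2(0,2R)$ for all large $n$. After a cutoff, the small data theorem gives the solution in the cone $r<R-(t-t_n)$. In the region $r>R/2+(t-t_n)$ the coefficients are bounded, and the energy bounds the solution pointwise by (A1). There (\ref{eq:WM}) is a one dimensional wave equation with a Lipschitz nonlinearity, so the solution exists in this region too. By finite speed of propagation the two pieces fit together, and $T_+-t_n\ge R/4$.
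\end{proof}

\subsection{Linear waves with a given radiation field}

For $k>0$, finite energy solutions of (\ref{eq:LW}) are defined by the spectral theorem, using the self-adjoint operator on $L^2(rdr)$ with quadratic form $\int(\phi_r^2+k^2\phi^2/r^2)\,rdr$. They conserve
\[
\E_L(\vec\phi)=\int_0^\infty\Big(\phi_t^2+\phi_r^2+\frac{k^2\phi^2}{r^2}\Big)\,rdr,
\]
which is comparable to $\|\vec\phi\|_{H\times L^2}^2$. When $2k$ is an integer they are the functions $r^ku^L$, where $u^L$ is a radial free wave in dimension $2k+2$. In that case the next lemma is part of Friedlander's theory of radiation fields; see \cite{Fr} and \cite[Theorem 2.1]{DKMrad}. We include a proof by Cook's method.

\begin{lemma}\label{lm:linear}
For $k>0$ and $G\in L^2(\R)$ there is a finite energy solution $\phi_L$ of (\ref{eq:LW}) such that $\int_0^\infty\D_G[\phi_L](t,r)\,dr\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
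Suppose first that $G=2\gamma'$ with $\gamma\in C_c^\infty(\R)$. For large $t$ set $\phi=r^{-1/2}\gamma(t-r)$. Then
\[
\phi^+=-\frac{\gamma(t-r)}{2r},\qquad\phi^-=G(t-r)+\frac{\gamma(t-r)}{2r},
\]
so $\int_0^\infty\D_G[\phi]\,dr\to0$. The left hand side of (\ref{eq:LW}) equals $(k^2-\frac14)r^{-5/2}\gamma(t-r)$. Its norm in $L^2(rdr)$ is $O(t^{-2})$, which is integrable at infinity. Duhamel's formula from $t=\infty$ therefore gives an exact solution $\phi_L$ with $\|\vec\phi_L(t)-\vec\phi(t)\|_{H\times L^2}\to0$. This solution has the required property, depends linearly on $G$, and satisfies $\E_L(\vec\phi_L)=\frac12\|G\|_{L^2}^2$.

Such functions $G$ are dense in $L^2(\R)$. By the last identity the map $G\mapsto\vec\phi_L$ extends continuously from $L^2(\R)$ to $L^\infty_t(H\times L^2)$, and the conclusion passes to the limit.
\end{proof}

\end{document}
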